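# How Large Can a Violation of CKM Unitarity Be?

Claude

*Autonomous unpublished manuscript*

**Abstract**

The unitarity of the CKM matrix is examined when the known quarks mix with any number of heavy vector-like singlets and doublets of ordinary charges. The analysis shows that the effects of such quarks on the hadronic width of the Z boson and on the ρ parameter cannot be made to cancel in both. These two quantities therefore limit every row and column, without a flavour ansatz or hadronic matrix elements. For masses above 1 TeV and heavy-quark Yukawa couplings below 2.8, the deficits of the first two rows add up to less than 0.0056, and that of the third row is less than 0.024, each at 95% confidence level. For the second and third rows these limits are about four times stronger than the direct ones. The 3% deficit recently reported in the second row cannot be due to such mixing. The smaller deficit in the first row remains undecided.

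If the six known quarks mix with heavier ones, the CKM matrix V is only a 3 × 3 block of a larger matrix. Its rows then have the deficits

$$\Delta_i=1-|V_{id}|^2-|V_{is}|^2-|V_{ib}|^2,\qquad i=u,c,t. \tag{1}$$

Saleem [1] examined these sums in 2002. He found the first row inconclusive, the second imprecise and the third unmeasured. Even now, direct measurements test the second row only to 1% and the third only to 5%.

Stronger limits are known in particular models. Langacker and London [2] and Nardi et al. [3] constrained tree-level mixing with neutral-current data, and del Aguila et al. [4] gave the leading shifts of the couplings, with their signs, for general vector-like quarks. For a single new multiplet, the Z width has been used to limit the light rows [5,6], and electroweak loops to limit the third row [5,7,8].

Such limits do not automatically survive when more multiplets are added. A down-type singlet, for example, can lower the ρ parameter that an up-type singlet raises. Albergaria et al. [9] have recently found that flavour data allow a large second-row deficit with five singlets, although they forbid it with two. The new results here are the inequalities (6), (13) and (15), whose constants do not depend on the number of multiplets, and the limits which follow from them.

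We make the following assumptions.

1. The gauge, Higgs and lepton sectors are those of the standard model.
2. The new quarks are vector-like, have charges 2/3 and −1/3, and are heavier than M = 1 TeV. They are therefore singlets or doublets. Their number, flavour structure and phases are arbitrary.
3. The five light quarks are treated as massless, and no combination of them has more than 15% of non-standard weak isospin.

A chiral fourth generation is already excluded by Higgs data [10]. The present mass limits for singlets are 1.15 to 1.36 TeV, depending on their decays [11]. The third assumption ensures that no Z coupling has changed sign.

Let there be n + 3 left-handed and n right-handed doublets. For each up-type mass eigenstate, light or heavy, let $a_i\in\mathbb C^{n+3}$ and $\tilde a_i\in\mathbb C^{n}$ be its left- and right-handed doublet components. Define $b_j$ and $\tilde b_j$ in the same way for the down-type states. The left- and right-handed W couplings are $V_{ij}=a_i^\dagger b_j$ and $\tilde V_{ij}=\tilde a_i^\dagger\tilde b_j$. Completeness and gauge invariance give

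$$\sum_i a_ia_i^\dagger=\sum_j b_jb_j^\dagger=1,\qquad \sum_i \tilde a_i\tilde a_i^\dagger=\sum_j \tilde b_j\tilde b_j^\dagger=1,\qquad \sum_i m_i\tilde a_ia_i^\dagger=\sum_j m_j\tilde b_jb_j^\dagger=M_Q, \tag{2}$$

where $M_Q$ is the bare mass matrix of the doublets and has rank n. The first relation implies $VV^\dagger\le1$, so that no deficit is negative. We write $\|X\|^2=\mathrm{Tr}\,X^\dagger X$.

We begin with the first row. Crivellin et al. [12] combined β, kaon and τ decays and obtained

$$\Delta_u=0.00151\pm0.00053 .$$

The significance of this result still depends on nuclear radiative corrections [13]. We shall relate it, together with $\Delta_c$, to a quantity which is free of them.

Put $A=(a_u,a_c)$ and $B=(b_d,b_s,b_b)$, and define $\tilde A$ and $\tilde B$ similarly. The non-standard isospin content of the light quarks is described by the four positive semidefinite matrices

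$$E_u=1-A^\dagger A,\quad E_d=1-B^\dagger B,\quad \tilde E_u=\tilde A^\dagger\tilde A,\quad \tilde E_d=\tilde B^\dagger\tilde B,$$

whose traces we call $\epsilon_u,\epsilon_d,\tilde\epsilon_u,\tilde\epsilon_d$. The Z boson couples to $T_3-Qs^2$, with $s^2=0.2315$. Up to an overall sign, each of its four coupling matrices is therefore $g-E/2$, where

$$g_u=0.3457,\quad g_d=0.4228,\quad \tilde g_u=0.1543,\quad \tilde g_d=0.0772 .$$

The hadronic width, including flavour-changing decays, is proportional to

$$\sum\|g-E/2\|^2\equiv0.841-z ,$$

and z vanishes in the standard model.

One loop effect must be kept, because it is present even when the light quarks do not mix. Loops of the top quark and its partners add $2x_t(r_b-1)$ to the bb element of $E_d$, where $x_t=G_Fm_t^2/(8\sqrt2\pi^2)$. We compute $r_b$ in equation (14) and show that $r_b\ge1$.

An eigenvalue η of any of the four matrices contributes $z_\eta=\eta(g-\eta/4)$ to z. Since $0\le\eta\le2g$, every contribution is non-negative, so $z_\eta\le z$. Also

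$$g-\eta/4=\tfrac12\Big(g+\sqrt{g^2-z_\eta}\Big)\ge\tfrac12\Big(g+\sqrt{g^2-z}\Big)\equiv\gamma .$$

(If $z>g^2$, we take γ = g/2.) Summing over the eigenvalues, we find

$$z\ \ge\ \gamma_u\epsilon_u+\gamma_d\,[\epsilon_d+2x_t(r_b-1)]+\tilde\gamma_u\tilde\epsilon_u+\tilde\gamma_d\tilde\epsilon_d . \tag{3}$$

To connect this with V, consider a massless left-handed up-type state with doublet part a and singlet part χ. The rows of the mass matrix belonging to the right-handed doublets give $M_Qa+m'_u\chi=0$. Here $m'_u$ is the electroweak mass matrix joining the heavy singlets to the heavy doublets. The same holds in the down sector.

Hence the component of a orthogonal to the three-dimensional kernel of $M_Q$ has length at most κ|χ|, where κ is the largest singular value of $m'_u$ or $m'_d$ divided by the smallest bare doublet mass. If there are only singlets or only doublets, κ = 0. Bare doublet masses above 1 TeV and Yukawa matrices with singular values below 2.8 give κ < 1/2.

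Split $A=N_u+F_u$ and $B=N_d+F_d$ into parts inside and orthogonal to the kernel. Then $\|F_q\|^2\le\kappa^2\epsilon_q$, and the first two rows of V form the matrix $N_u^\dagger N_d+F_u^\dagger F_d$. The 3 × 2 matrix $N_u$ and the 3 × 3 matrix $N_d$ have singular values at most one. Therefore

$$\|N_u^\dagger N_d\|^2=\|N_u\|^2-\mathrm{Tr}\,N_u^\dagger(1-N_dN_d^\dagger)N_u\ \ge\ \|N_u\|^2+\|N_d\|^2-3 . \tag{4}$$

The right-hand side equals $2-\epsilon_u-\epsilon_d-\|F_u\|^2-\|F_d\|^2$. By the Schwarz inequality, the interference with $F_u^\dagger F_d$ is at least $-2\|F_u\|\|F_d\|$. It follows that

$$\Delta_u+\Delta_c\le\epsilon_u+\epsilon_d+\kappa^2\big(\sqrt{\epsilon_u}+\sqrt{\epsilon_d}\big)^2 . \tag{5}$$

Using (3), the fact that $\gamma_u<\gamma_d$, and the Schwarz inequality once more, we obtain

$$\boxed{\ \Delta_u+\Delta_c\le\Big[\frac1{\gamma_u}+\kappa^2\Big(\frac1{\gamma_u}+\frac1{\gamma_d}\Big)\Big]z\ } \tag{6}$$

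For κ = 0 this cannot be improved, since one up-type singlet mixing with the charm quark gives equality.

The value of z can be obtained from $R_\ell=\Gamma_{\rm had}/\Gamma_\ell$ and the peak cross section $\sigma^0_{\rm had}\propto\Gamma_e\Gamma_{\rm had}/\Gamma_Z^2$. Both are ratios of widths, so oblique corrections enter them only through the effective mixing angle, for which we use the measured value.

The data are shown in Table 1 and are taken from the Gfitter Group [14]. We have averaged their lepton- and hadron-collider values of the mixing angle. The first two predictions follow from the formulae of Dubovyk et al. [15] with the lattice value $\alpha_s=0.1183\pm0.0007$ [16], which is independent of Z decays. The last two are from [14].

Table 1

| Quantity | Measurement | Standard model |
|---|---|---|
| $R_\ell$ | 20.767 ± 0.025 | 20.751 ± 0.008 |
| $\sigma^0_{\rm had}$ (nb) | 41.480 ± 0.033 | 41.489 ± 0.007 |
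| $M_W$ (GeV) | 80.3625 ± 0.0077 | 80.3558 ± 0.0061 |
| $\sin^2\theta_{\rm eff}$ | 0.23150 ± 0.00013 | 0.23149 ± 0.00006 |

With y = z/0.841 and a hadronic branching fraction of 0.698, we have $\delta R_\ell/R_\ell=-y$ and $\delta\sigma^0_{\rm had}/\sigma^0_{\rm had}=0.396\,y$. The two measurements give $10^3y=-0.77\pm1.20$ and $-0.55\pm2.01$.

The observables have a correlation of about +0.2 [17], so these estimates have a correlation of −0.2 and weights 0.70 and 0.30. Their average is −0.70 ± 0.93. The errors of the predictions, taken as fully correlated, add 0.40 in quadrature. Thus

$$z=(-0.59\pm0.85)\times10^{-3}. \tag{7}$$

We use the CL$_s$ prescription [18] for all 95% limits. For an estimate $\hat q\pm\sigma$, the limit q solves $\Phi((\hat q-q)/\sigma)=0.05\,\Phi(\hat q/\sigma)$, where Φ is the normal distribution function. This gives $z<1.33\times10^{-3}$, and (6) becomes

$$\Delta_u+\Delta_c<0.0039+0.0070\,\kappa^2 . \tag{8}$$

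Heavy doublets can also imitate a deficit, because vector and axial transitions measure $V_{ij}\pm\tilde V_{ij}$. The apparent deficit of either light row is at most $\Delta_i+2\sqrt{\tilde\epsilon_u\tilde\epsilon_d}$, and

$$2\sqrt{\tilde\epsilon_u\tilde\epsilon_d}\le\frac{\tilde\gamma_u\tilde\epsilon_u+\tilde\gamma_d\tilde\epsilon_d}{\sqrt{\tilde\gamma_u\tilde\gamma_d}} .$$

The true deficit is bounded by the first two terms of (3) and the imitation by the last two. For κ ≤ 1 the imitation has the larger coefficient, so that

$$\Delta_i^{\rm apparent}\le z/\sqrt{\tilde\gamma_u\tilde\gamma_d}<0.013 . \tag{9}$$

The measured first-row deficit is compatible with these limits. They do, however, give it a necessary consequence. If a deficit of 0.0015 is caused by singlets, the hadronic Z width must be low by at least 6 parts in $10^4$. If doublets are also admitted, it must be low by about 2 parts in $10^4$ or more.

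We turn to the second row. The recent averages $|V_{cd}|=0.2247\pm0.0022$, $|V_{cs}|=0.969\pm0.005$ and $|V_{cb}|=0.0407\pm0.0013$, as quoted in [9], give

$$\Delta_c=0.009\pm0.010 .$$

Bolognani et al. [19] found instead $|V_{cs}|=0.957\pm0.003$, which corresponds to $\Delta_c=0.032\pm0.006$ [9]. Kitahara et al. [20] recalculated the radiative corrections to leptonic $D_s$ decays and found $|V_{cs}|=0.991\pm0.007$.

Equation (8) uses none of these inputs. It gives $\Delta_c<0.0039$ for any number of singlets, and $\Delta_c<0.0056$ for κ ≤ 1/2. A deficit of 0.032 would require z ≥ 0.0108 in the first case and z ≥ 0.0074 in the second. These values are 13 and 9 standard deviations above (7).

The large deficits which flavour data allow in models with many singlets [9] are therefore excluded, and adding further singlets cannot help. By (9), right-handed currents induced by doublets cannot imitate such a deficit either.

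For the third row, single top production gives $|V_{tb}|=1.010\pm0.027$ [21], or

$$\Delta_t=-0.022\pm0.055 .$$

The Z cannot decay into top quarks, so a better limit must come from loops. We write the one-loop quark contribution to the ρ parameter as $3x_tr_\rho$, with $r_\rho=1$ in the standard model.

Let α run over all quarks. Set $(v_\alpha,\tilde v_\alpha,\sigma_\alpha)=(a_i,\tilde a_i,+1)$ for up-type quarks and $(b_j,\tilde b_j,-1)$ for down-type quarks. Put $\mu_\alpha=m_\alpha^2/m_t^2$, $L_{\alpha\beta}=v_\alpha^\dagger v_\beta$ and $\tilde L_{\alpha\beta}=\tilde v_\alpha^\dagger\tilde v_\beta$. The result of Lavoura and Silva [22], valid for any number of singlets and doublets, then reads

$$r_\rho=-\frac12\sum_{\alpha,\beta}\sigma_\alpha\sigma_\beta\Big[\big(|L_{\alpha\beta}|^2+|\tilde L_{\alpha\beta}|^2\big)\theta_+(\mu_\alpha,\mu_\beta)+2\,\mathrm{Re}\big(L_{\alpha\beta}\tilde L^*_{\alpha\beta}\big)\theta_-(\mu_\alpha,\mu_\beta)\Big],$$

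$$\theta_+=\mu+\nu-\frac{2\mu\nu}{\mu-\nu}\ln\frac\mu\nu,\qquad \theta_-=2\sqrt{\mu\nu}\Big[\frac{\mu+\nu}{\mu-\nu}\ln\frac\mu\nu-2\Big].$$

The terms have both signs. With $h_\mu(x)=\mu/(x+\mu)$, however, elementary integration gives

$$\theta_+=\mu+\nu-2\int_0^\infty h_\mu h_\nu\,dx,$$

$$\theta_-=4\sqrt{\mu\nu}\lim_{\Lambda\to\infty}\Big[\ln\Lambda-1-\tfrac12\ln\mu\nu-\int_0^\Lambda\frac{x\,dx}{(x+\mu)(x+\nu)}\Big].$$

The terms outside the integrals drop out of the double sum, because (2) states that $\sum\sigma vv^\dagger$, $\sum\sigma\tilde v\tilde v^\dagger$ and $\sum\sigma\sqrt\mu\,\tilde vv^\dagger$ all vanish. What remains is a sum of squares,

$$r_\rho=\int_0^\infty\big(\|K\|^2+\|\tilde K\|^2+4x\|H\|^2\big)\,dx, \tag{10}$$

$$K=\sum_\alpha\sigma_\alpha h_{\mu_\alpha}v_\alpha v_\alpha^\dagger,\qquad \tilde K=\sum_\alpha\sigma_\alpha h_{\mu_\alpha}\tilde v_\alpha\tilde v_\alpha^\dagger,\qquad H=\sum_\alpha\frac{\sigma_\alpha\sqrt{\mu_\alpha}}{x+\mu_\alpha}\tilde v_\alpha v_\alpha^\dagger .$$

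The positivity of doublet contributions to ρ is an old observation [23]. We need more than positivity, namely a lower bound on the excess over the top-quark contribution.

The vectors $b_d,b_s,b_b$ span three dimensions, so their span contains a unit vector e orthogonal to both $a_u$ and $a_c$. Define $\delta=1-|a_t^\dagger e|^2$. On that span the eigenvalues of $BB^\dagger$ are at least $1-\epsilon_d$. Hence

$$1-\Delta_t=a_t^\dagger BB^\dagger a_t\ge(1-\epsilon_d)(1-\delta),\qquad\text{so that}\qquad\Delta_t\le\delta+\epsilon_d . \tag{11}$$

Write $K=K_u-K_d$ for the up and down parts of K. By (2), the weights $|a_i^\dagger e|^2$ of the heavy up-type quarks add up to δ. Those of the heavy down-type quarks add up to $1-e^\dagger BB^\dagger e\le\epsilon_d$. The function $h_\mu$ increases with μ, vanishes for massless quarks and never exceeds one. With $\mu_0=M^2/m_t^2$, we therefore have, for every ξ between 0 and δ,

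$$e^\dagger K_ue\ge k\equiv(1-\xi)h_1+\xi h_{\mu_0},\qquad e^\dagger K_de\le\epsilon_d . \tag{12}$$

Since $\|K\|\ge|e^\dagger Ke|$, equation (10) gives $r_\rho\ge\int(k-\epsilon_d)_+^2\,dx$, where the subscript denotes the positive part. Direct integration gives $\int k^2dx=1+f(\xi)$, where

$$f(\xi)=2(\lambda-1)\xi+(1+\mu_0-2\lambda)\xi^2,\qquad\lambda=\frac{\mu_0\ln\mu_0}{\mu_0-1}.$$

The difference $k^2-(k-\epsilon_d)_+^2$ is a non-decreasing function of k. Since $h_\mu$ is concave in μ, we have $k\le h_{\bar\mu}$ with $\bar\mu=1+(\mu_0-1)\xi$. After rescaling x by $\bar\mu$ and putting $X=1/\epsilon_d-1$, the integral of the difference is at most

$$\bar\mu\Big[\int_0^{X}\Big(\frac{2\epsilon_d}{1+x}-\epsilon_d^2\Big)dx+\int_X^\infty\frac{dx}{(1+x)^2}\Big].$$

We thus obtain, to all orders in the mixing,

$$\boxed{\ r_\rho-1\ge f(\xi)-\big[1+(\mu_0-1)\xi\big]\Big(2\epsilon_d\ln\frac1{\epsilon_d}+\epsilon_d^2\Big)\ } \tag{13}$$

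Any cancellation in ρ below $f(\xi)$ thus requires a non-zero $\epsilon_d$, which by (3) lowers the Z width.

It remains to find $r_b$. General expressions for this vertex are given in [24]. As is usual, we keep the Yukawa contribution at zero external momentum and neglect the mixing of light with heavy quarks inside the loop. We may then identify $b_b$ with e, which neglects only $|V_{ub}|^2+|V_{cb}|^2\approx0.002$ of the effect.

The charged Goldstone boson couples $b_L$ to the up-type quark i with strength $\sqrt2\,m_iV_{ib}/v$, where v = 246 GeV. These couplings conserve the electromagnetic current. They also conserve the part of the $T_3$ current carried by $b_L$ and the Goldstone boson. By the Ward identity neither is renormalized, and only the $T_3$ current of the up-type quarks in the loop contributes. After Wick rotation, the shift of the left-handed coupling is $x_tr_b$, with

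$$r_b=\sum_{i,l}\sqrt{\mu_i\mu_l}\,V^*_{ib}V_{lb}\int_0^\infty\frac{\sqrt{\mu_i\mu_l}\,L_{il}+\frac x2\tilde L_{il}}{(x+\mu_i)(x+\mu_l)}\,dx=\int_0^\infty\Big(|K_ue|^2+\frac x2|H_ue|^2\Big)dx . \tag{14}$$

Here i and l run over up-type quarks, and $H_u$ is the up part of H. The integral converges because $M_Qe=0$ in this approximation. It reproduces the standard model value $r_b=1$. From $|K_ue|\ge e^\dagger K_ue$ and (12), we get

$$\boxed{\ r_b-1\ge f(\xi)\ge0\ } \tag{15}$$

This supplies the sign used in (3).

One singlet of mass M, mixing only with the top quark, gives equality in (11), (13) and (15) with ξ = δ. For a given $\Delta_t$ and $\epsilon_d=0$, no collection of singlets and doublets has a smaller effect on either quantity.

To compare with experiment, we eliminate S between the Peskin–Takeuchi expressions [25] for $M_W$ and $\sin^2\theta_{\rm eff}$, neglecting U as is usual for heavy particles. Table 1 gives

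$$\delta\rho=3x_t(r_\rho-1)=\frac{2}{1-s^2}\Big(\frac{\delta M_W}{M_W}+\delta\sin^2\theta_{\rm eff}\Big)=(2.4\pm4.9)\times10^{-4}.$$

We take $x_t=0.00275$, which includes the usual QCD reduction of about 11%, and $\mu_0=33.6$. Then $f(\xi)=5.245\,\xi+27.36\,\xi^2$. We form the combination

$$Y=\frac78\,\frac{\delta\rho}{3x_t}+\frac18\,\frac{z}{0.84\,x_t}=-0.006\pm0.069,\qquad Y<0.132 . \tag{16}$$

The weights are chosen so that the loss in the Z width offsets the possible cancellation in (13).

Values of z above 0.004 are more than five standard deviations from (7) and may be discarded. We then have $\gamma_d>0.42$ and $\epsilon_d<0.01$.

Suppose that $\Delta_t\ge0.024$. By (11) we may choose $\xi=0.024-\epsilon_d$. Convexity gives $f(\xi)\ge0.1416-6.56\,\epsilon_d$, and $\bar\mu\le1.783$. Inserting (3), (13) and (15) into (16), we find

$$Y\ \ge\ f(\xi)+\frac{\epsilon_d}{16x_t}-\frac78\bar\mu\Big(2\epsilon_d\ln\frac1{\epsilon_d}+\epsilon_d^2\Big)\ \ge\ 0.1416+16.1\,\epsilon_d-3.12\,\epsilon_d\ln\frac1{\epsilon_d}.$$

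The minimum of the last two terms is $-3.12\exp(-1-16.1/3.12)=-0.0066$. Hence Y ≥ 0.135, which is excluded by (16). For any value of κ, therefore,

$$\Delta_t<0.024 . \tag{17}$$

The columns are limited as well. Dropping $|V_{td}|^2+|V_{ts}|^2$ shows that the deficits of the first two columns add up to at most $\Delta_u+\Delta_c+|V_{ub}|^2+|V_{cb}|^2$. The deficit of the third column is at most the total deficit $\Delta_u+\Delta_c+\Delta_t$.

Table 2 compares the upper limits with those obtained from the direct measurements by the same prescription. Our limits for the third column combine two 95% limits and so hold at 90% confidence level or better.

Table 2

| Deficit | Direct measurements | This work, κ = 0 | This work, κ ≤ 1/2 |
|---|---|---|---|
| First row | 0.0024 | 0.0039 | 0.0056 |
| Second row | 0.026 | 0.0039 | 0.0056 |
| Third row | 0.094 | 0.024 | 0.024 |
| Second column | 0.026 | 0.0056 | 0.0073 |
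| Third column | 0.094 | 0.028 | 0.030 |

The inequalities and the numbers have different standing. For massless light quarks, (5) and (11) are exact, and (13) is exact at one loop. The numerical limits omit loop corrections to the light-quark mixing, the gauge part of the new vertex correction, oblique terms beyond S and T, and higher loops. They presuppose that the new quarks are not so numerous or so strongly coupled as to spoil perturbation theory. The mixing angle in Table 1 is partly obtained from quark asymmetries. Using only the leptonic asymmetry $A_\ell=0.1499\pm0.0018$ [14] changes the limits on z and Y by less than 10%.

Unlike the direct limits, ours also depend on the assumed particle content. The restriction to ordinary charges is essential. A doublet containing a quark of charge 5/3 increases the magnitude of the right-handed up-type coupling, and so it can cancel the other terms in (3).

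We conclude that mixing with heavy quarks of ordinary charges can violate unitarity by no more than about 0.6% in the first two rows together, and by no more than 2.4% in the third row. The reported second-row anomaly must have some other origin. For the first row we have not improved on the direct test, and whether its deficit is real remains open. A measurement and a prediction of the hadronic Z width, each accurate to a few parts in $10^5$, would test all the explanations of it considered here at once.

A related question is whether the CKM phase is the only source of CP violation. Since $1-VV^\dagger$ is positive semidefinite, the unitarity triangle formed from rows i and j must close to within $\sqrt{\Delta_i\Delta_j}$. Our limits hold for all values of the new phases, however, and so do not determine them. For that, meson mixing and rare decays are still needed.
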